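\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Scl in free products via circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that stable commutator length (scl) is piecewise rational linear in any free product of groups with vanishing scl. A surface is recorded as a list of circuits, each with a cost. By Dickson's lemma finitely many circuits suffice, so scl is the value of a linear program. No optimization over surfaces in the factors is needed, and any number of factors is treated at once. The same encoding proves Chen's isometric embedding theorem.
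\end{abstract}
\maketitle

\section{Introduction}
For an element $g$ of the commutator subgroup of a group $G$, write $\cl(g)$ for the least number of commutators with product $g$. The growth rate $\scl(g)=\lim_n\cl(g^n)/n$ is its \emph{stable commutator length}. It extends to a seminorm on a space $B_1^H(G)$ of null-homologous chains, where it measures the complexity of the surfaces that a chain bounds.

\subsection{Main results}
Calegari proved that this seminorm is piecewise rational linear for free groups \cite{Cfree} and for free products of abelian groups \cite{Csails}. Our purpose is to give a simpler proof of the following generalization, due to Chen \cite{Chen}.

\begin{thmA}[Rationality]
If scl vanishes on every group in a family $\{G_\lambda\}$, then it is piecewise rational linear on $G=*_\lambda G_\lambda$.
\end{thmA}

The family and the groups may have any cardinality. Chen's second main theorem follows from the same method with little extra work.

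\begin{thmB}[Isometric Embedding]
A free product of isometric embeddings $A_\lambda\to G_\lambda$ is an isometric embedding $*_\lambda A_\lambda\to *_\lambda G_\lambda$.
\end{thmB}

The proof of Theorem A in \cite{Chen} solves a nonlinear problem in each factor. It defines a cone of null-homologous boundary vectors and realizes them by surfaces (Lemma 3.2 there). An approximation argument expresses the best Euler characteristic through a concave function $\kappa$ (Lemma 4.3), which is described by a Minkowski sum (Lemma 4.4). That sum is shown to be polyhedral using a result on lattice points in rational cones (Lemma 4.7, Corollaries 4.8 and 4.9). The later extension to graphs of groups \cite{Cgog} also implies Theorem A, and has further machinery to handle edge groups.

Here the nonlinear problem does not arise. We take whole circuits as variables, so the objective is linear from the start. Circuits that do not bound disks are left as holes, and the triangle inequality disposes of all the holes together. Finiteness then comes from a simple exchange: a long circuit bounding a disk can be traded for a short one bounding a disk and some other short circuits, and \emph{it does not matter which elements of the factors the others represent}. The proof of Theorem A needs no homological constraints in the factors, no compressions, no variables for loops lying in a factor, and no separate argument for more than two factors.

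The ingredients have precedents. Circuits as variables, and the way we cut and glue surfaces, are adapted from the account of the free group case by Brady--Clay--Forester \cite{BCF}. For Baumslag--Solitar groups, Clay--Forester--Louwsma \cite{CFL} single out the circuits that can bound disks, leave the others unfilled, and reduce to a finite linear program. Neglecting chains in vertex groups is made systematic by the relative scl of \cite{Cgog}. The insight that finiteness requires no knowledge of which circuits bound disks is Chen's. For an orthant, his Lemma 4.7 is Dickson's lemma \cite{Dickson}; we claim no novelty for this connection, which to our recollection is also noted in \cite{Cgog}. Our contribution is to combine these ideas so that the steps listed above can be dropped. We assume only standard topology, the surface description of scl, and the Minkowski--Weyl theorem.

\subsection{Contents of paper}
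Section \ref{sec2} fixes notation. Section \ref{sec3} passes from circuits to surfaces and back, in an arbitrary free product. Section \ref{sec4} reduces to finitely many circuits and proves Theorem A, then Theorem B.

\section{Background}\label{sec2}
\begin{definition}
Let $C_1^H(G)$ be the real vector space with basis $G$, modulo the relations $hgh^{-1}=g$ and $g^n=ng$ for $n\in\Z$. Its elements are \emph{chains}. A chain is \emph{rational} if it is a rational combination of group elements, and a subspace is rational if it is spanned by such chains. The kernel of $C_1^H(G)\to H_1(G;\R)$ is the rational subspace $B_1^H(G)$.
\end{definition}

Let $X$ be a $K(G,1)$. All surfaces are compact and oriented, and may be disconnected. We write $\chi^-(S)$ for the total Euler characteristic of the components of $S$ other than disks and spheres. Given $f\colon S\to X$, the conjugacy classes of the boundary circles add up to a chain $[\partial S]\in B_1^H(G)$.

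\begin{definition}
Let $c=h_1+\dots+h_r\in B_1^H(G)$, and fix a map $\bigsqcup_{j=1}^r S^1\to X$ representing the elements $h_j$. A map $f\colon S\to X$ is \emph{admissible of degree} $n\ge1$ for $c$ if $f|_{\partial S}$ is an orientation preserving $n$-sheeted covering of $\bigsqcup S^1$ followed by this fixed map.
\end{definition}

We use the following facts from \cite[Propositions 2.10 and 2.13, Section 2.6]{Cbook}. Scl extends from $[G,G]$ to a seminorm on $B_1^H(G)$ which does not increase under homomorphisms, and for $c$ as above
\begin{equation}\label{inf}
2\scl(c)=\inf\{-\chi^-(S)/n : S\text{ is admissible of degree $n$ for }c\}.
\end{equation}
Being a seminorm, scl is continuous on finite dimensional subspaces. Every surface in $X$ is admissible of degree one for its own boundary, so
\begin{equation}\label{own}
2\scl([\partial S])\le-\chi^-(S).
\end{equation}

\begin{definition}
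Scl is \emph{piecewise rational linear} if on each finite dimensional rational subspace of $B_1^H(G)$ it is the maximum of finitely many rational linear functions. An \emph{isometric embedding} is an injective homomorphism that preserves scl on $B_1^H$.
\end{definition}

From now on $G=*_\lambda G_\lambda$. An element is \emph{elliptic} if it is conjugate into a factor; all other elements have infinite order. Let $E\subset C_1^H(G)$ be the span of the elliptic elements. The hypothesis of Theorem A enters only through the next lemma.

\begin{lemma}\label{elliptic}
If $\scl_{G_\lambda}$ vanishes on $[G_\lambda,G_\lambda]$ for all $\lambda$, then $\scl_G$ vanishes on $E\cap B_1^H(G)$.
\end{lemma}
\begin{proof}
As $H_1(G)=\bigoplus H_1(G_\lambda)$, this space is spanned by sums $e=h_1+\dots+h_r$ that are null-homologous in a single factor $G_\lambda$. For infinitely many $n\ge1$ the element $u=h_1^n\cdots h_r^n$ lies in $[G_\lambda,G_\lambda]$, so $\scl(u)=0$. A planar surface with $r+1$ boundary circles bounds $ne-u$. Hence $2n\scl(e)\le r-1$, and $\scl(e)=0$.
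\end{proof}

\section{Encoding Surfaces by Circuits}\label{sec3}
In this section the factors are arbitrary. Build $X$ by joining a central point by an edge to the base point of a $K(G_\lambda,1)$ complex $X_\lambda$, for each $\lambda$. Let $M$ be the set of midpoints of these edges. The closure of a component of $X\setminus M$ will be called a \emph{chamber}. It is either the contractible central star or some $X_\lambda$ with half an edge attached, so every loop in a chamber is elliptic.

Fix non-elliptic elements $g_1,\dots,g_k$. Represent them by a map $\gamma\colon L\to X$ transverse to $M$, where $L=L_1\sqcup\dots\sqcup L_k$ is a union of oriented circles. The finite set $P=\gamma^{-1}(M)$ meets each $L_i$. For $q\in P$, let $q^+$ be the next point of $P$ along $L$, and let $[q,q^+]$ be the segment leading to it.

\begin{definition}
A \emph{turn} is an ordered pair $(p,q)\in P\times P$ such that $\gamma$ crosses the same midpoint at $p$ and at $q$, in opposite directions. A \emph{circuit} $C$ of length $|C|=m\ge1$ is a cyclic sequence of turns $(p_1,q_1),\dots,(p_m,q_m)$, repetitions allowed, with $p_{j+1}=q_j^+$ for all $j$ modulo $m$. The \emph{loop of $C$} is the concatenation of the paths $\gamma|_{[q_j,q_j^+]}$. If it is null-homotopic in $X$, we call $C$ a \emph{disk circuit}. Set
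\[
\cost(C)=\begin{cases}|C|/2-1&\text{if $C$ is a disk circuit,}\\ |C|/2&\text{otherwise.}\end{cases}
\]
\end{definition}

At each turn the loop of $C$ goes back into the chamber it came from. It therefore stays in one chamber, and its class $w(C)\in C_1^H(G)$ lies in $E$.

Let $v(C)$ be the $P\times P$ matrix whose $(p,q)$ entry counts the occurrences of $(p,q)$ in $C$. Every linear combination $x$ of such matrices satisfies
\begin{equation}\label{flow}
\sum_{p}x(p,q)=\sum_{r}x(q^+,r)\qquad\text{for all }q\in P.
\end{equation}
Extend $v$, $w$ and $\cost$ linearly to formal combinations of circuits.

\begin{definition}
A \emph{tiling} is a finite combination $t=\sum t_CC$ of circuits, with real $t_C\ge0$, such that $v(t)$ is symmetric. By symmetry and \eqref{flow}, rows $q$ and $q^+$ of $v(t)$ have the same sum. So all rows indexed by $P\cap L_i$ have a common sum $d_i$, and we put $\partial t=\sum d_ig_i$.
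\end{definition}

\begin{lemma}[Gluing]\label{glue}
If $t$ is a tiling with integer coefficients, then $\partial t-w(t)$ lies in $B_1^H(G)$ and
\[2\scl(\partial t-w(t))\le\cost(t).\]
\end{lemma}
\begin{proof}
For a circuit $C$, take an oriented polygon with sides labeled in order
\[(p_1,q_1),\ [q_1,q_1^+],\ \dots,\ (p_m,q_m),\ [q_m,q_m^+].\]
Map its boundary to $X$, by constants on the turn sides and by $\gamma$ on the segment sides. If $C$ is a disk circuit, extend the map over the polygon. Otherwise remove an open disk from the interior and extend by retracting onto the outer boundary; the new boundary circle has class $-w(C)$.

Take $t_C$ copies of this piece for each $C$. Since $v(t)$ is symmetric with zero diagonal, the sides labeled $(p,q)$ can be paired with those labeled $(q,p)$. Glue each pair, reversing orientation, to obtain a surface $\Sigma\to X$. At each corner a segment ending at some $p$ is joined to a segment starting at $p$. So the segment sides form an orientation preserving covering of $L$, whose degree at $p$ is the sum of row $p$ of $v(t)$. Thus $[\partial\Sigma]=\partial t-w(t)$.

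Disk pieces contribute $1$ to $\chi(\Sigma)$, annular pieces $0$, and each glued pair of sides $-1$. Hence $-\chi(\Sigma)=\cost(t)$. Each component has a boundary circle representing a positive power of some $g_i$, so none is a disk or a sphere. Now apply \eqref{own}.
\end{proof}

For the converse, consider a chain
\begin{equation}\label{chain}
c=z+e\in B_1^H(G),\qquad z=\sum z_ig_i,\quad z_i\in\Z_{\ge0},
\end{equation}
where $e$ is a finite sum of elements of the factors. We represent $z$ by $z_i$ copies of each $\gamma|_{L_i}$, and $e$ by loops in the spaces $X_\lambda$.

\begin{lemma}[Cutting]\label{cut}
If $f\colon S\to X$ is admissible of degree $n$ for $c$, then there is a tiling $t$ with integer coefficients such that $\partial t=nz$, the chain $ne+w(t)$ lies in $B_1^H(G)$, and
\[\cost(t)+2\scl(ne+w(t))\le-\chi^-(S).\]
\end{lemma}
\begin{proof}
Let $\partial_LS$ be the part of $\partial S$ lying over $L$. Discard the disk and sphere components of $S$. This changes neither $\chi^-(S)$ nor $[\partial S]$, and it leaves $\partial_LS$ intact because the $g_i$ have infinite order. Make $f$ transverse to $M$ by a homotopy fixing $\partial S$. Then $f^{-1}(M)$ consists of circles, which we ignore, and some number $a$ of arcs. The endpoints of the arcs are exactly the points of $\partial_LS$ over $P$. As $S$ is oriented, $\partial S$ crosses each arc in opposite senses at its two ends. So the ends lie over points $p,q$ that form a turn.

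Let $N$ be a regular neighborhood of the union of $\partial_LS$ and the arcs, and let $R$ be the closure of $S\setminus N$. Each circle of $N\cap R$, oriented as a boundary of $R$, runs alternately beside an arc and, in the positive direction, beside a segment of $\partial_LS$. It thus spells a circuit. Since $f$ is constant on each arc, the image of the circle is freely homotopic to the loop of that circuit. Let $t$ be the sum of these circuits.

The two sides of an arc contribute $(p,q)$ and $(q,p)$. So $t$ is a tiling of total length $2a$. The sum of row $p$ of $v(t)$ counts the points of $\partial_LS$ over $p$, so $\partial t=nz$. Also $[\partial R]=ne+w(t)$.

The surface $R$ has no sphere components; let $d$ be the number of its disk components. None of these disks is a component of $S$, so each is bounded by a circle of $N\cap R$, which must spell a disk circuit. Hence $\cost(t)\le a-d$. Since $\chi(N)=-a$, inequality \eqref{own} for $R$ gives
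\[
-\chi^-(S)=-\chi(N)-\chi(R)=a-d-\chi^-(R)\ge\cost(t)+2\scl(ne+w(t)).\qedhere
\]
\end{proof}

\begin{example}
Let $G=\langle a\mid a^m\rangle*\langle b\mid b^n\rangle$ with $m,n\ge2$. The obvious loop for $ab$ has four crossings $1,2,3,4$, with $[1,2]$ reading $a$ and $[3,4]$ reading $b$. The circuits are the $j$-fold repetitions of $(2,1)$, of $(4,3)$, and of $(1,2),(3,4)$. Their loops represent $a^j$, $b^j$ and $1$. The cheapest tiling with all row sums $1$ uses $j=m,n,1$ respectively, with coefficients $1/m,1/n,1$. Lemmas \ref{elliptic}, \ref{glue} and \ref{cut} give the known value $2\scl(ab)=1-1/m-1/n$.
\end{example}

\section{Linear Optimization}\label{sec4}
\subsection{Finitely Many Circuits}
Vectors and matrices are compared entrywise.

\begin{lemma}[Dickson \cite{Dickson}]\label{dickson}
Every set $D\subset\Z_{\ge0}^d$ has a finite subset $D'$ such that each $x\in D$ satisfies $x\ge y$ for some $y\in D'$.
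\end{lemma}
\begin{proof}
Take $D'$ to be the set of minimal elements; each $x\in D$ lies above one of them. Every infinite sequence in $\Z_{\ge0}$ has a nondecreasing infinite subsequence. If $D'$ were infinite, applying this to one coordinate after another would produce two distinct comparable elements of $D'$, which is impossible.
\end{proof}

\begin{lemma}[Exchange]\label{exchange}
There is a finite set $F$ of circuits such that for every tiling $t$ some tiling $t'$ supported on $F$ has $v(t')=v(t)$ and $\cost(t')\le\cost(t)$.
\end{lemma}
\begin{proof}
By Lemma \ref{dickson} there are disk circuits $D_1,\dots,D_r$ such that every disk circuit $C$ has $v(C)\ge v(D_j)$ for some $j$. Let $F$ consist of these and of all circuits of length at most $|P|$. It suffices to replace a single circuit $C$ by a sum of circuits in $F$ with the same matrix and no greater cost.

If $C$ is a disk circuit, set aside such a $D_j$ and put $x=v(C)-v(D_j)$. Otherwise put $x=v(C)$. Then $x$ is a nonnegative integer matrix, supported on turns and satisfying \eqref{flow}. If $x(p,q)>0$, then $x(q^+,q')>0$ for some $q'$ by \eqref{flow}. Continuing until a first coordinate repeats, we find a circuit $C'$ whose turns have distinct first coordinates, with $v(C')\le x$. It belongs to $F$. Subtract $v(C')$ from $x$ and repeat until $x=0$.

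The circuits obtained, including $D_j$ if it was set aside, have total matrix $v(C)$ and hence total length $|C|$. If $C$ is a disk circuit, so is at least one of them. Their total cost is therefore at most $\cost(C)$.
\end{proof}

\subsection{Rationality}
A \emph{rational polyhedral cone} is a subset of a finite dimensional space defined by finitely many inequalities $\ell\ge0$, with $\ell$ linear and rational. By the Minkowski--Weyl theorem \cite[Section 7.2]{Sch}, these are exactly the cones generated by finitely many rational vectors. In particular such a cone is closed, its rational points are dense in it, and its image under a rational linear map is a cone of the same kind.

\begin{proof}[Proof of Theorem A]
Let $V\subset B_1^H(G)$ be a finite dimensional rational subspace. Write out a rational basis of $V$, and let $g_1,\dots,g_k$ be the non-elliptic elements that occur, together with their inverses. Since $-g=g^{-1}$ as chains, every rational chain in $V$ has a positive multiple of the form \eqref{chain}. Take $F$ from Lemma \ref{exchange} and define
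\[
Q=\{(c,t,s)\in V\times\R^F\times\R:\ t\text{ is a tiling},\ \ c-\partial t\in E,\ \ s\ge\cost(t)\}.
\]
Since $E$ is a rational subspace, $Q$ is a rational polyhedral cone. Hence so is its projection $K$ to $V\times\R$. We claim that
\begin{equation}\label{epi}
K=\{(c,s)\in V\times\R: s\ge2\scl(c)\}.
\end{equation}

Let $(c,t,s)\in Q$. To prove $s\ge2\scl(c)$ we may assume, by density and scaling, that $t$ has integer coefficients. The null-homologous chains $c$ and $\partial t-w(t)$ differ by an element of $E$. By Lemma \ref{elliptic}, the triangle inequality and Lemma \ref{glue},
\[2\scl(c)=2\scl(\partial t-w(t))\le\cost(t)\le s.\]

Conversely, let $c\in V$ have the form \eqref{chain} and let $S$ be admissible of degree $n$ for $c$. Lemmas \ref{cut} and \ref{exchange} give a tiling $t$ supported on $F$ with $\partial t=nz$ and $\cost(t)\le-\chi^-(S)$. Thus $(c,\,t/n,\,-\chi^-(S)/n)\in Q$. As $K$ is closed, \eqref{inf} shows that $(c,2\scl(c))\in K$. By scaling and continuity this holds for all $c\in V$. Increasing $s$ preserves $K$, so \eqref{epi} follows.

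Finally, describe $K$ by finitely many rational inequalities $a_js\ge\ell_j(c)$. Each $a_j\ge0$ because $(0,1)\in K$, and those with $a_j=0$ are redundant because $K$ projects onto $V$. So $2\scl=\max_{a_j>0}\ell_j/a_j$ on $V$.
\end{proof}

\subsection{Arbitrary Factors}
We now drop the vanishing hypothesis. Lemma \ref{elliptic} is replaced by the following standard fact.

\begin{lemma}\label{add}
Let $e=\sum e_\lambda\in B_1^H(G)$ be a finite sum, where each $e_\lambda$ is a finite sum of elements of $G_\lambda$. Then $e_\lambda\in B_1^H(G_\lambda)$ and $\scl_G(e)=\sum\scl_{G_\lambda}(e_\lambda)$.
\end{lemma}
\begin{proof}
The first assertion holds because $H_1(G)=\bigoplus H_1(G_\lambda)$. Monotonicity and the triangle inequality give ``$\le$''. For the other direction, let $f\colon S\to X$ be admissible of degree $n$ for $e$ and transverse to $M$. The boundary misses $M$, so $f^{-1}(M)$ consists of circles. Cut along them and cap off with disks mapped by constants, which does not increase $-\chi^-$. Each component now lies in a chamber, and those in the chamber of $X_\lambda$ bound $ne_\lambda$ there. By \eqref{own} in each factor, $-\chi^-(S)\ge2n\sum\scl_{G_\lambda}(e_\lambda)$.
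\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\phi\colon A=*_\lambda A_\lambda\to G$ be the induced map. It takes reduced words to reduced words, so it is injective and takes non-elliptic elements to non-elliptic elements. By monotonicity, scaling and continuity, it suffices to prove $\scl_A(c)\le\scl_G(\phi(c))$ for a chain $c=z+e\in B_1^H(A)$ of the form \eqref{chain}.

Realize $\phi$ by a map between the spaces of Section \ref{sec3} that is the identity on the connecting edges and sends factor spaces to factor spaces. Use it to carry the loops for $A$ to loops for $G$. The two groups then have the same circuits, and by injectivity the same disk circuits and costs.

Let $S$ be admissible of degree $n$ for $\phi(c)$, and let $t$ be the tiling from Lemma \ref{cut}. Compute $w(t)$ in $A$. By Lemma \ref{glue}, $nz-w(t)$ is null-homologous in $A$, and hence so is $e'=ne+w(t)$. Lemma \ref{add} and the hypothesis on the factors give $\scl_A(e')=\scl_G(\phi(e'))$. Applying Lemma \ref{glue} in $A$ and Lemma \ref{cut} in $G$,
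\begin{align*}
2n\scl_A(c)&\le2\scl_A(nz-w(t))+2\scl_A(e')\\
&\le\cost(t)+2\scl_G(\phi(e'))\le-\chi^-(S).
\end{align*}
Divide by $2n$ and take the infimum over $S$.
\end{proof}

\end{document}
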